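\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Ill-posedness for the Cauchy problem of the Euler-$\alpha$ and second-grade fluid equations in borderline spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler-$\alpha$ equations and their viscous version, the second-grade fluid equations, are known to be locally well-posed in $H^s$ for $s>1+\frac d2$. We settle the borderline case on $\R^d$ for every $d\geq2$. Norm inflation occurs in $H^{1+\frac d2}$, in $B^{1+\frac dp}_{p,r}$ with $1<p,r\leq\infty$, and in $C^k$ with $k\geq1$. It also occurs in $B^1_{\infty,1}$, although the Euler equations are well-posed there. For generic finite-energy data in $H^{1+\frac d2}$ or $C^k$, no solution stays bounded in that space on any time interval. For generic finite-energy data in $B^1_{\infty,1}$, there is not even a Lipschitz solution. On the positive side, we prove well-posedness for finite-energy data in $B^{1+\frac dp}_{p,1}$ with $p<\infty$. We also show that exactly half a power of a logarithm must be added to $B^1_{\infty,1}$ to guarantee a Lipschitz solution.
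\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{ea}
\left\{\begin{array}{l}
\partial_tv+u\cdot\nabla v+(\nabla u)^Tv+\nabla\pi=\nu\Delta u,\qquad t>0,\ x\in\R^d,\\
v=u-\alpha^2\Delta u,\qquad \dv u=0,\qquad u(0,x)=u_0(x),
\end{array}\right.
\end{equation}
where $d\geq2$, $\alpha>0$, $\nu\geq0$ and $(\nabla u)_{ij}=\partial_ju_i$. For $\nu=0$ these are the Euler-$\alpha$, or Lagrangian averaged Euler, equations of Holm, Marsden and Ratiu \cite{hmr}. They describe the geodesics of the $H^1$ metric on the group of volume-preserving diffeomorphisms. For $\nu>0$ they govern incompressible fluids of second grade \cite{df}. Setting $\alpha=\nu=0$ gives the Euler equations.

Existence and uniqueness of $H^3$ solutions go back to Cioranescu and Ouazar \cite{co}. Marsden, Ratiu and Shkoller \cite{mrs} and Shkoller \cite{sh} obtained local well-posedness on compact manifolds in $H^s$ for all $s>1+\frac d2$. In the plane, Oliver and Shkoller \cite{os} constructed unique global solutions when the curl of $v$ is a finite measure. At much lower regularity, Beekie and Novack \cite{bn} built weak solutions that do not conserve the energy. To our knowledge, the borderline $s=1+\frac d2$ and its analogues in the Besov and $C^k$ scales have remained open.

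A dilation of space reduces \eqref{ea} to the case $\alpha=1$, which we assume from now on. Write $\Lambda^2=1-\Delta$ and $A=\nabla u$, and let $\PP$ be the Leray projector. The divergence of a matrix is taken row by row. The Leibniz rule and $\dv u=0$ give
$$u\cdot\nabla v+A^Tv=\Lambda^2(u\cdot\nabla u)+\dv Q(A)+\tfrac12\nabla(|u|^2+|A|^2),\qquad Q(A)=A^2+AA^T-A^TA.$$
Hence \eqref{ea} takes the nonlocal form
\begin{equation}\label{E}
\partial_tu+u\cdot\nabla u=F(u):=\nabla\Delta^{-1}\dv(u\cdot\nabla u)-\PP\Lambda^{-2}\dv Q(A)+\nu\Delta\Lambda^{-2}u,
\end{equation}
where $\dv(u\cdot\nabla u)=\tr A^2$.

By a \emph{solution} on $[0,T]$ we mean a divergence-free field $u\in L^\infty(0,T;H^1\cap W^{1,4})$ satisfying \eqref{E} in distributions. Such a field is Lipschitz in time with values in $L^2$, so its initial value is defined. A solution is \emph{smooth} if it lies in $C([0,T];H^\infty)$. For a function space $Y$, we let $Y_{\rm div}$ be the space of divergence-free fields in $H^1\cap Y$, with the sum of the two norms.

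For the Euler equations the borderline picture is well known.

\begin{theo}[See \cite{vi,ch,pp}]\label{eulerwell}
Let $1<p\leq\infty$. For every divergence-free datum in $B^{1+\frac dp}_{p,1}(\R^d)$, the Euler equations have a unique local solution in that space.
\end{theo}

\begin{theo}[See \cite{bl1,bl2,em}]
Let $d\in\{2,3\}$, and let $Y$ be $H^{1+\frac d2}$ or $C^k$ with $k\geq1$. There are divergence-free data in $Y$ whose Euler solution does not belong to $L^\infty(0,T;Y)$ for any $T>0$.
\end{theo}

Elgindi and Jeong \cite{ej} gave a second proof in the planar Sobolev case, and Shikh Khalil \cite{sk} recently proved norm inflation in $B^1_{\infty,r}(\R^2)$ for $1<r<\infty$. The one-dimensional relative of \eqref{ea} is the Camassa--Holm equation. It is ill-posed in $B^{1+\frac1p}_{p,r}$ for $r>1$ because of wave breaking \cite{glmy}. Guo, Ye and Yin \cite{gyy} proved that it also exhibits norm inflation in $B^1_{\infty,1}$, although the Lipschitz norm of their solutions stays small. See \cite{bgg} for a related endpoint result on non-resistive MHD. These results raise the following question.

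\medskip
\noindent\textbf{Problem.} \emph{In which of the borderline spaces $H^{1+\frac d2}$, $B^{1+\frac dp}_{p,r}$ and $C^k$ is \eqref{ea} well-posed? In particular, does the $\alpha$-regularization preserve Theorem \ref{eulerwell}?}
\medskip

Two features separate \eqref{E} from the Euler equations. First, the stress $Q(A)$ does not vanish on shear waves. A modulated wave of high frequency therefore forces every lower frequency with the same strength, and for $d\geq2$ this force reaches $\nabla u$ through a singular integral. Second, the transported quantity is the curl of $v$, which carries three derivatives of $u$. The vorticity arguments of \cite{bl1,ej} thus do not apply as they stand.

To state the answer we need two logarithmic refinements of $B^1_{\infty,1}$. With $a_j=2^j\|\Delta_ju\|_{L^\infty}$, set
$$\|u\|_{B^{1,\sigma}_{\infty,1}}=\sum_{j\geq-1}(j+2)^\sigma a_j,\qquad
\|u\|_X=\sum_{j\geq-1}a_j+\Big(\sum_{j\geq-1}(j+2)a_j^2\Big)^{\frac12}.$$
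Then $B^{1,0}_{\infty,1}=B^1_{\infty,1}$ and $B^{1,\frac12}_{\infty,1}\hookrightarrow X\hookrightarrow B^1_{\infty,1}\hookrightarrow W^{1,\infty}$. Our results hold for all $d\geq2$ and $\nu\geq0$.

\begin{theo}\label{well}
Let $Y=B^{1+\frac dp}_{p,1}$ with $1\leq p<\infty$, or let $Y=X$. For every $R>0$ there is $T>0$ such that each $u_0\in Y_{\rm div}$ with $\|u_0\|_Y\leq R$ has a solution $u\in C([0,T];Y_{\rm div})$, with $\|u(t)\|_Y\leq C\|u_0\|_Y$. This solution is unique in $L^\infty(0,T;H^1\cap W^{1,\infty})$, and the map $u_0\mapsto u$ is continuous into $C([0,T];Y_{\rm div})$.
\end{theo}

\begin{theo}\label{ill}
Let $(Y,Z)$ be one of the following pairs:
\begin{itemize}
\item[{\rm(a)}] $Y=B^{1,\sigma}_{\infty,1}$ with $0\leq\sigma<\frac12$, and $Z=W^{1,\infty}$;
\item[{\rm(b)}] $Y=B^{1+\frac dp}_{p,r}$ with $1<p,r\leq\infty$, or the Sobolev space $Y=H^{1+\frac dp,p}$ with $1<p<\infty$, and $Z=B^1_{\infty,\infty}$;
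\item[{\rm(c)}] $Y=Z=W^{k,\infty}$ with an integer $k\geq1$.
\end{itemize}
For every $\delta\in(0,1)$ there is a divergence-free Schwartz field $u_0$ such that
\begin{itemize}
\item[{\rm(1)}] $\|u_0\|_{H^1}+\|u_0\|_Y\leq\delta$;
\item[{\rm(2)}] a smooth solution $u$ with datum $u_0$ exists on $[0,t_0]$ for some $0<t_0\leq\delta$;
\item[{\rm(3)}] $\|u(t_0)\|_Z\geq1/\delta$.
\end{itemize}
\end{theo}

In each case $Y\hookrightarrow Z$, so the norm of $Y$ inflates as well. The next theorem shows that existence itself fails. Let $Y^\circ$ be the closure of $H^\infty\cap Y_{\rm div}$ in $Y_{\rm div}$. It equals $Y_{\rm div}$ in case (a), and also in case (b) unless $r=\infty$. In case (c) it consists of $C^k$ fields.

\begin{theo}\label{non}
Let $(Y,Z)$ be as in Theorem \ref{ill}, with $p<\infty$ in case {\rm(b)}. Put $\widetilde Z=Z$ in cases {\rm(a)} and {\rm(c)}. In case {\rm(b)} put $\widetilde Z=B^{1+\frac dq}_{q,\infty}$ with any $q\in[p,\infty)$. Then for all $u_0$ in a dense $G_\delta$ subset of $Y^\circ$, there is no $T>0$ for which \eqref{E} has a solution in $L^\infty(0,T;H^1\cap\widetilde Z)$ with datum $u_0$.
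\end{theo}

\begin{rema}
By Theorems \ref{well} and \ref{non}, all finite-energy data in $B^{1,\sigma}_{\infty,1}$, $\sigma\geq0$, have a local Lipschitz solution if and only if $\sigma\geq\frac12$. Moreover, fix any sequence of positive numbers $\alpha_n\to0$. A generic finite-energy datum in $B^1_{\infty,1}$ has a Lipschitz Euler solution, but it has no Lipschitz Euler-$\alpha_n$ solution of finite energy for any $n$.
\end{rema}

\begin{rema}
We do not treat $p=1$ with $r>1$. For $p=\infty$ and $r>1$ we prove norm inflation, but we do not exclude solutions that are bounded in $B^1_{\infty,r}$.
\end{rema}

For $1<p<\infty$ and $r>1$, the results can be displayed as
$$\overset{\text{well-posed}}{B^{1+\frac dp}_{p,1}}\ \hookrightarrow\ \overset{\text{ill-posed}}{B^{1+\frac dp}_{p,r}},\qquad\qquad
\overset{\text{well-posed}}{B^{1+\frac dp}_{p,1},\ X}\ \hookrightarrow\ \underset{\text{Euler well-posed}}{\overset{\text{ill-posed}}{B^1_{\infty,1}}}\ \hookrightarrow\ \overset{\text{ill-posed}}{C^1}.$$

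Several ingredients are due to others. The datum in Section 4.1 is a multidimensional form of the modulated wave $(1+\vartheta g)\cos\kappa x$ of \cite{gyy}, where the quadratic term is also followed along the flow. Ill-posedness through high-high to low interactions appears earlier in \cite{bp}. In case (b), the plan of creating a large deformation by a superposition of many scales, and then testing it with a short wave, is that of Bourgain and Li \cite{bl1}. We carry it out by an induction on scales that needs only a sign on the Fourier side. The mechanism in case (c) with $k\geq2$ is that of \cite{bl2,em}. Our uniqueness proof combines Lagrangian coordinates, used for the Camassa--Holm equation in \cite{lps}, with the argument of Yudovich \cite{yu}.

Section 2 collects the basic estimates. Section 3 contains the proof of Theorem \ref{well}. Section 4 contains the proofs of Theorems \ref{ill} and \ref{non}.

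\section{Preliminaries}

We use the Littlewood--Paley decomposition of \cite{bcd}. The functions $\chi$ and $\varphi$ are smooth, radial and nonnegative, with supports in $\{|\xi|\leq\frac43\}$ and $\{\frac34\leq|\xi|\leq\frac83\}$. We set $\Delta_{-1}=\chi(D)$, $\Delta_j=\varphi(2^{-j}D)$ for $j\geq0$, $\Delta_j=0$ for $j\leq-2$, and $S_j=\sum_{k<j}\Delta_k$. Then $\sum_j\Delta_j={\rm Id}$ and
$$\|f\|_{B^s_{p,r}}=\big\|(2^{js}\|\Delta_jf\|_{L^p})_j\big\|_{\ell^r}.$$
The \emph{spectrum} of a function is the support of its Fourier transform. We abbreviate $\BB=B^{1+\frac d2}_{2,1}$, so that $\BB\hookrightarrow W^{1,\infty}$. The following facts are standard.

\begin{prop}[See \cite{bcd}]\label{lp}
\begin{itemize}
\item[{\rm(1)}] Suppose that $|\partial^\beta m(\xi)|\leq C_\beta|\xi|^{\mu-|\beta|}$ for all $\xi\neq0$ and all $\beta$. For $j\geq0$ and $1\leq p\leq\infty$,
$$\|m(D)\Delta_jf\|_{L^p}\leq C2^{j\mu}\|\Delta_jf\|_{L^p},$$
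and the kernel $k_j$ of $m(D)\Delta_j$ obeys $|k_j|+2^{-j}|\nabla k_j|\leq C2^{j(\mu+d)}(1+2^j|x|)^{-d-2}$. If $\mu>0$, the first bound also holds for $j=-1$.
\item[{\rm(2)}] If $|s|<\frac d2$, then $\|fg\|_{H^s}\leq C\|f\|_{B^{d/2}_{2,1}}\|g\|_{H^s}$.
\item[{\rm(3)}] If $a<b$, then $\|f\|_{B^{(a+b)/2}_{2,1}}^2\leq C\|f\|_{H^a}\|f\|_{H^b}$.
\end{itemize}
\end{prop}

We also use the classical theory of smooth solutions. The viscous term in \eqref{E} is dissipative in every $H^m$. The commutator and product estimates of \cite{kp} therefore give
\begin{equation}\label{tame}
\|u(t)\|_{H^m}\leq\|u_0\|_{H^m}\exp\Big(C_m\int_0^t\|\nabla u\|_{L^\infty}\ud t'\Big),\qquad m\geq1,
\end{equation}
with $C_m$ independent of $\nu$. By Friedrichs' method, every divergence-free $u_0\in H^\infty$ has a smooth solution, and this solution continues as long as $\|\nabla u\|_{L^\infty}$ stays bounded.

Equation \eqref{E} can also be written as
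\begin{equation}\label{cons}
\partial_tu-\nu\Delta\Lambda^{-2}u=-\PP\dv\big(u\otimes u+\Lambda^{-2}Q(A)\big).
\end{equation}
The operator $\Delta\Lambda^{-2}=\Lambda^{-2}-{\rm Id}$ is bounded on every $L^p$. For a smooth solution, Proposition \ref{lp}(1) shows that the right side of \eqref{cons} is continuous in time with values in every $W^{k,1}$. So if all derivatives of $u_0$ lie in $L^p$, the same is true of $u(t)$.

\begin{lemm}\label{ws}
Let $u$ be a solution and $U$ a smooth solution on $[0,T]$. Then
$$\|u(t)-U(t)\|_{H^1}\leq\|u(0)-U(0)\|_{H^1}\exp\Big(C\int_0^t\|U\|_{W^{2,\infty}}\ud t'\Big).$$
In particular $\|u(t)\|_{H^1}\leq\|u(0)\|_{H^1}$.
\end{lemm}

\begin{proof}
Put $w=u-U$, $E=\nabla w$ and $G=F(u)-F(U)-w\cdot\nabla U$. Since $\tr A^2$ and $Q(A)$ belong to $L^\infty_tL^2$, we have $G\in L^\infty_tH^1$. Moreover
$$(\partial_t+u\cdot\nabla)w=G,\qquad(\partial_t+u\cdot\nabla)E=\nabla G-EA.$$
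Mollify both equations. As $u\in W^{1,4}$ and $w,E\in L^4$, the commutators tend to zero in $L^1_tL^2$ by the lemma of DiPerna and Lions \cite{dl}. Since $w$ is divergence free, we obtain, in time-integrated form,
$$\frac12\frac{\rm d}{{\rm d}t}\|w\|_{H^1}^2=\int\big(Q(A)-Q(\nabla U)-EA\big):E\ud x-\langle w\cdot\nabla U,w\rangle_{H^1}-\nu\|E\|_{L^2}^2.$$
Insert $A=\nabla U+E$. The terms cubic in $E$ add up to $(EE^T-E^TE):E=0$. The other terms are at most $C\|U\|_{W^{2,\infty}}\|w\|_{H^1}^2$, and Gronwall's lemma applies.
\end{proof}

The next lemma describes the evolution of one dyadic block. Let $A\otimes A$ be the array of all products of two entries of $A$. Then
$$F(u)=\mathcal M(A\otimes A)+\nu\Delta\Lambda^{-2}u,$$
where the symbol of the multiplier $\mathcal M$ satisfies Proposition \ref{lp}(1) with $\mu=-1$. We set $D_t=\partial_t+u\cdot\nabla$ and
$$M=\nu+\|u\|_{W^{1,\infty}},\qquad a_{j,p}=2^j\|\Delta_ju\|_{L^p},\qquad a_j=a_{j,\infty},\qquad\Sigma=\sum_{|k-l|\leq1}\Delta_kA\otimes\Delta_lA.$$

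\begin{lemm}\label{block}
For a smooth solution, $1\leq p\leq\infty$ and $j\geq-1$,
\begin{equation}\label{b1}
2^j\|D_t\Delta_ju\|_{L^p}+\|D_t\Delta_jA\|_{L^p}\leq CM\sum_{k\geq j-4}2^{j-k}a_{k,p}+C\sum_{\substack{k,l\geq j-4\\|k-l|\leq1}}a_ka_{l,p}.
\end{equation}
For $j\geq0$ we also have
\begin{equation}\label{b2}
\|D_t\Delta_jA-\nabla\mathcal M\Delta_j\Sigma\|_{L^\infty}\leq CM\sum_{k\geq j-4}2^{j-k}a_k.
\end{equation}
\end{lemm}

\begin{proof}
Let $P_j$ be $\Delta_j$ or $2^{-j}\partial_i\Delta_j$, and let $h_j$ be its kernel. Then $D_tP_ju=[u\cdot\nabla,P_j]u+P_jF(u)$.

Split $u=u^\flat+u^\sharp$ with $u^\flat=S_{j-2}u$. The operator $P_j$ annihilates both $u^\flat$ and $u^\flat\cdot\nabla u^\flat$, so
$$[u\cdot\nabla,P_j]u=\int\nabla h_j(x-y)\cdot\big(u^\flat(x)-u^\flat(y)\big)u^\sharp(y)\ud y+u^\sharp\cdot\nabla P_ju-P_j(u^\sharp\cdot\nabla u).$$
Each term has $L^p$ norm at most $CM\|u^\sharp\|_{L^p}\leq CM\sum_{k\geq j-2}2^{-k}a_{k,p}$. The viscous term contributes at most $C\nu2^{-j}a_{j,p}$.

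By Bony's decomposition, $A\otimes A-\Sigma$ is a sum of two paraproducts. Hence
$$\|\Delta_j(A\otimes A-\Sigma)\|_{L^p}\leq CM\sum_{|k-j|\leq4}a_{k,p},\qquad\|\Delta_j\Sigma\|_{L^p}\leq C\sum_{\substack{k,l\geq j-4\\|k-l|\leq1}}a_ka_{l,p}.$$
For $j\geq0$, both claims now follow from Proposition \ref{lp}(1).

For $j=-1$, apply Proposition \ref{lp}(1) with $\mu=1$ to the operators $\PP\Lambda^{-2}\dv$ and $\nabla\Delta^{-1}\dv\dv$. The first acts on $Q(A)$, which was just estimated. The second acts on $u\otimes u$, whose $L^p$ norm is at most $M\sum_k2^{-k}a_{k,p}$.
\end{proof}

\section{Well-posedness}

An Eulerian $H^1$ estimate for the difference of two solutions needs two derivatives of one of them, as in Lemma \ref{ws}. We therefore compare Lipschitz solutions along their flows.

\begin{lemm}\label{lip}
A solution in $L^\infty(0,T;H^1\cap W^{1,\infty})$ is determined by its datum. If solutions $u^n$ are bounded in this space and $u^n(0)\to u_0$ in $H^1$, then $u^n$ converges in $C([0,T];H^1)$ to a solution with datum $u_0$.
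\end{lemm}

\begin{proof}
Constants in this proof may depend on $T$, $\nu$ and the assumed bound.

\emph{Step 1: a local system for the acceleration.} Let $u$ be a solution in this class and $g=F(u)$. Applying $\Lambda^2$ to the definition of $F$ gives
\begin{equation}\label{stokes}
g=\dv\mathcal T,\qquad\dv g=\tr A^2,\qquad\mathcal T=\nabla g-Q(A)+\nu A-PI,
\end{equation}
where $P=\tr A^2-\Delta^{-1}\dv\dv(u\otimes u+Q(A))$. The Calder\'on--Zygmund inequality gives
$$\|\nabla g\|_{L^q}+\|P\|_{L^q}+\|\mathcal T\|_{L^q}\leq Cq,\qquad2\leq q<\infty.$$
Since also $g\in L^\infty_tL^2$, the field $g$ is bounded, and $u$ is Lipschitz in $(t,x)$. The flow $\Phi$ of $u$ is bi-Lipschitz and preserves volume, and $\ddot\Phi=g\circ\Phi$.

\emph{Step 2: comparison of two solutions.} For two such solutions $u_1,u_2$ put
$$\mathcal D=\|\nabla\Phi_1-\nabla\Phi_2\|_{L^2}+\|\nabla\dot\Phi_1-\nabla\dot\Phi_2\|_{L^2},\qquad\Psi=\Phi_2\circ\Phi_1^{-1},\qquad h=g_1-g_2\circ\Psi.$$
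Since $A_i\circ\Phi_i=\nabla\dot\Phi_i(\nabla\Phi_i)^{-1}$, we have
\begin{equation}\label{DD}
\mathcal D\leq C,\qquad\|\nabla\Psi-I\|_{L^2}+\|A_1-A_2\circ\Psi\|_{L^2}\leq C\mathcal D.
\end{equation}
A change of variables in the weak form of \eqref{stokes} shows that $g_2\circ\Psi=\dv\big((\mathcal T_2\circ\Psi)(\nabla\Psi)^{-T}\big)$. Also
$$\nabla g_1-(\nabla g_2)\circ\Psi=\nabla h+\big((\nabla g_2)\circ\Psi\big)(\nabla\Psi-I).$$
Subtracting the two systems, we find
$$\Lambda^2h+\nabla(P_1-P_2\circ\Psi)=\dv E_1,\qquad\dv h=E_2,$$
where
$$|E_1|+|E_2|\leq C|A_1-A_2\circ\Psi|+C\big((|\nabla g_2|+|\mathcal T_2|)\circ\Psi\big)|\nabla\Psi-I|.$$
Thus $\nabla h=\nabla\PP\Lambda^{-2}\dv E_1+\nabla^2\Delta^{-1}E_2$. H\"older's inequality, \eqref{DD} and the boundedness of $\nabla\Psi$ give $\|\nabla h\|_{L^2}\leq Cq\mathcal D^{1-2/q}$ for $q\geq4$. Choose $q=4+|\log\mathcal D|$ and note that $\ddot\Phi_1-\ddot\Phi_2=h\circ\Phi_1$. This yields
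$$\mathcal D(t)\leq\mathcal D(0)+C\int_0^t\mathcal D\,(1+|\log\mathcal D|)\ud t'.$$
By Osgood's lemma, $\sup_t\mathcal D\to0$ as $\mathcal D(0)\to0$. If the data coincide, then $\mathcal D\equiv0$. In that case $\Phi_1-\Phi_2$ is constant in space and lies in $L^2$, so it vanishes. This proves uniqueness.

\emph{Step 3: convergence.} By Step 2, $(\nabla u^n)\circ\Phi^n$ converges in $C([0,T];L^2)$ to some $\mathcal A$. Along a subsequence, $u^n$ converges locally uniformly on $[0,T]\times\R^d$. Then the flows $\Phi^n$ and their inverses converge locally uniformly to a flow $\Phi$ and its inverse.

All these maps preserve volume and move points by a bounded distance. Approximating $\mathcal A$ by continuous compactly supported functions, we get $\nabla u^n\to\mathcal A\circ\Phi^{-1}$ in $C([0,T];L^2)$. Equation \eqref{E} gives
$$\|\partial_t(u^n-u^m)\|_{L^2}\leq C\|u^n-u^m\|_{L^2}+C\|\nabla u^n-\nabla u^m\|_{L^2}.$$
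So the subsequence converges in $C([0,T];H^1)$, and its limit is a solution. By uniqueness, the whole sequence converges.
\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{well}}]
When $Y=X$ we set $p=\infty$. Put $b_j=2^{jd/p}a_{j,p}$. Then $\|u\|_Y=|b|_*$, where $|\cdot|_*$ is the $\ell^1$ norm if $p<\infty$, and the sequence norm defining $X$ if $p=\infty$.

Let $\theta_j$ be weights with $1\leq\theta_j\leq\theta_{j+1}\leq2\theta_j$. We claim that every smooth solution whose derivatives all lie in $L^p$ satisfies
\begin{equation}\label{apriori}
|\theta b(t)|_*\leq|\theta b(0)|_*+C\int_0^t(\nu+\|u\|_Y)\,|\theta b|_*\ud t'.
\end{equation}
To see this, integrate \eqref{b1} along the flow and use $\theta_j\leq16\theta_k$ for $k\geq j-4$.

Suppose first that $p<\infty$. Since $a_k\leq CM$, the right side of \eqref{b1}, multiplied by $\theta_j2^{jd/p}$, is at most $CM\sum_{k\geq j-4}2^{(j-k)d/p}\theta_kb_k$. Summing over $j$ gives \eqref{apriori}.

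If $p=\infty$, the first sum in \eqref{b1} again defines a bounded operator for $|\cdot|_*$. The second sum, multiplied by $\theta_j$, is at most $C\tau_j$, where $\tau_j=\sum_{k\geq j-4}\theta_ka_k^2$. The sequence $\tau_j$ is nonincreasing, so $(j+2)\tau_j\leq\sum_i\tau_i$. Therefore
$$|\tau|_*\leq2\sum_j\tau_j\leq C\sum_k(k+2)\theta_ka_k^2\leq C|a|_*|\theta a|_*,$$
and \eqref{apriori} follows.

Take $\theta\equiv1$. Then \eqref{apriori} and Lemma \ref{ws} show that the smooth solutions with data $S_nu_0$ exist up to the time $T=c/(\nu+R)$. They are bounded in $H^1$, and bounded by $C\|u_0\|_Y$ in $Y$. Lemma \ref{lip} provides the solution $u$ and its uniqueness.

Now let $u_0^n\to u_0$ in $Y_{\rm div}$, with $\|u_0^n\|_Y\leq R$. The dyadic tails of these data are uniformly small. Hence there are weights $\theta_j\to\infty$ as above for which $|\theta b(0)|_*$ is bounded uniformly in $n$. By \eqref{apriori} and Fatou's lemma, a uniform bound of this kind holds for the solutions $u^n$ and $u$ on $[0,T]$. Their dyadic tails are thus uniformly small in $Y$.

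By Lemma \ref{lip}, $u^n\to u$ in $C([0,T];H^1)$. So $u^n\otimes u^n$ and $Q(\nabla u^n)$ converge in $C([0,T];L^1)$. By \eqref{cons} and Bernstein's inequality, each block $\Delta_ju^n$ is continuous in time with values in $L^p$, and converges to $\Delta_ju$ in $C([0,T];L^p)$. Together with the tail bound, this gives $u\in C([0,T];Y)$ and $u^n\to u$ in that space.
\end{proof}

\section{Ill-posedness}

\subsection{Norm inflation in $B^1_{\infty,1}$}

We begin with a datum that occupies a single dyadic block, but forces many lower blocks with the same sign at the origin. In this subsection $C$ and $c$ depend only on $d$.

\begin{lemm}\label{datum}
There are constants $c_0>0$ and $j_0\geq0$ with the following property. For every large integer $N$ and every $\ep>0$, there is a divergence-free Schwartz field $u_0$ such that $\Delta_ju_0=0$ for $j\neq N$,
$$\|u_0\|_{H^1}+2^N\|u_0\|_{L^\infty}\leq C\ep,$$
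and, with $\Sigma_0=\nabla u_0\otimes\nabla u_0$,
\begin{equation}\label{force}
(\nabla\mathcal M\Delta_j\Sigma_0)_{12}(0)\geq c_0\ep^2\qquad\text{for }j_0\leq j\leq N/2.
\end{equation}
\end{lemm}

\begin{proof}
Let $n=\lfloor N/2\rfloor$. Define $\phi$ by $\hat\phi(\xi)=\xi_1\xi_2\varphi(\xi)$, and put $g(x)=\sum_{k=0}^n\phi(2^kx)$. The function $\phi$ is real and Schwartz, and $\phi(0)=0$. Hence
$$\|g\|_{L^2}+\|g\|_{L^\infty}+\big\||x|\nabla g\big\|_{L^\infty}\leq C.$$
Let $\chi_0$ be the multiple of the inverse Fourier transform of $\chi$ with $\chi_0(0)=1$. For a small $\vartheta\in(0,1)$ set
$$h=\chi_0+\vartheta g,\qquad\kappa=\tfrac752^N,\qquad\psi=\ep\kappa^{-2}h\cos\kappa x_2,\qquad u_0=(-\partial_2\psi,\partial_1\psi,0,\dots,0).$$

The spectrum of $h$ lies in $\{|\xi|\leq\frac832^n\}$. For large $N$ the spectrum of $u_0$ therefore lies in $\{\frac432^N<|\xi|<\frac322^N\}$, where only the block $\Delta_N$ is present. Bernstein's inequality gives the stated bounds on $u_0$. It also gives, uniformly in $x$,
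$$\nabla u_0=\ep h\cos(\kappa x_2)\,e_1\otimes e_2+O(\ep2^{n-N}).$$
Up to errors $O(\ep^22^{n-N})$, we thus have $\tr(\nabla u_0)^2=0$ and
$$Q(\nabla u_0)=\tfrac12\ep^2h^2(1+\cos2\kappa x_2)\,(e_1\otimes e_1-e_2\otimes e_2).$$
For $0\leq j\leq n$ the operator $\Delta_j$ annihilates $h^2\cos2\kappa x_2$. Computing the first component of $-\partial_2\PP\Lambda^{-2}\dv Q$, we obtain
\begin{equation}\label{symbol}
(\nabla\mathcal M\Delta_j\Sigma_0)_{12}=\tfrac12\ep^2m(D)\Delta_j(h^2)+O(\ep^22^{n-N}),\qquad
m(\xi)=\frac{\xi_1\xi_2(|\xi|^2-\xi_1^2+\xi_2^2)}{|\xi|^2(1+|\xi|^2)}.
\end{equation}

Since $\xi_1\xi_2m(\xi)\geq0$, every term of $g$ makes a nonnegative contribution to $m(D)\Delta_jg(0)$. Keeping only the term $k=j$, we get
$$m(D)\Delta_jg(0)\geq(2\pi)^{-d}\int m(2^j\xi)\,\xi_1\xi_2\,\varphi(\xi)^2\ud\xi\geq c.$$
Now write $h^2=2\vartheta g+\vartheta^2g^2+\big(\chi_0^2+2\vartheta(\chi_0-1)g\big)$. The last bracket is Lipschitz uniformly in $n$, because $|\chi_0-1|\leq C|x|$. Therefore
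$$m(D)\Delta_j(h^2)(0)\geq2c\vartheta-C\vartheta^2-C2^{-j}.$$
Fix $\vartheta$ small and then $j_0$ large. For large $N$, \eqref{symbol} then gives \eqref{force}.
\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{ill}(a)}]
We shall fix a large constant $R\geq1$ and then a small constant $\gamma\in(0,\frac14)$, both depending only on $d$. Set
$$K=\nu+\frac1\delta,\qquad\tau=\frac\gamma K,\qquad\ep=K\sqrt{\frac R{\gamma N}}.$$
Then $\tau\leq\delta$ and
\begin{equation}\label{param}
N\tau\ep^2=RK,\qquad N\tau^2\ep^2=R\gamma.
\end{equation}
Take $u_0$ from Lemma \ref{datum}. Its norm in $H^1\cap B^{1,\sigma}_{\infty,1}$ is at most $C\ep N^\sigma$. Since $\sigma<\frac12$, property (1) holds for large $N$. We also take $N$ so large that $\ep\leq1$ and $2^{-N/4}\leq\tau\ep$.

It suffices to show that $M(t_0)>K$ at some time $t_0\leq\tau$ within the lifespan of the smooth solution. Suppose not. Then the solution is smooth on $[0,\tau]$, and $M\leq K$ there.

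\medskip
\noindent(i) \emph{Size of the blocks.} Put
$$\beta_j=\min(1,2^{(N-j)/2}),\qquad \omega_j=C_1\ep2^{-|j-N|/2}+C_2\tau\ep^2\beta_j,$$
where $C_1$ is chosen so that $a_j(0)\leq \omega_j/4$ for all $j$. We claim that, for a suitable $C_2$,
\begin{equation}\label{env}
a_j(t)\leq \omega_j\qquad\text{for all }j\geq-1\text{ and }t\in[0,\tau].
\end{equation}
We have $\omega_k\leq2^{|k-j|/2}\omega_j$. Together with \eqref{param}, this gives
\begin{equation}\label{sums}
\sum_{k\geq j-4}2^{j-k}\omega_k\leq C\omega_j,\qquad\sum_{k\geq j-4}\omega_k^2\leq C(C_1^2+C_2^2R\gamma)\ep^2\beta_j,
\end{equation}
with $C$ independent of $C_1$ and $C_2$. As long as \eqref{env} holds, \eqref{b1} therefore yields
$$a_j(t)\leq\tfrac14\omega_j+C'\gamma \omega_j+C'(C_1^2+C_2^2R\gamma)\tau\ep^2\beta_j,$$
where $C'$ depends only on $d$. Take $C_2=4C'(C_1^2+1)$, and require $C'\gamma\leq\frac14$ and $C_2^2R\gamma\leq1$. The right side is then at most $\frac34\omega_j$. Since $u$ is smooth, $\sup_ja_j(t)/\omega_j$ is continuous in $t$, and \eqref{env} follows.

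\medskip
\noindent(ii) \emph{The stress is almost transported.} By \eqref{b1}, \eqref{env} and \eqref{sums},
$$\|D_t\Delta_kA\|_{L^\infty}\leq C(K\omega_k+\ep^2).$$
Also $\sum_k\omega_k^2\leq C\ep^2$ and $\sum_k\omega_k\leq C(\ep+N\tau\ep^2)\leq CRK$. Hence
$$\|D_t\Sigma\|_{L^\infty}\leq C\sum_k\omega_k(K\omega_k+\ep^2)\leq CRK\ep^2.$$
Let $\Phi_t$ be the flow of $u$. Since $\Sigma(0)=\Sigma_0$, we get for $t\leq\tau$
\begin{equation}\label{frozen}
\|\Sigma(t)\circ\Phi_t-\Sigma_0\|_{L^\infty}\leq CR\gamma\ep^2,\qquad|\Phi_t(x)-\Phi_t(0)-x|\leq(e^\gamma-1)|x|\leq2\gamma|x|.
\end{equation}

\medskip
\noindent(iii) \emph{The force persists along one trajectory.} Let $j_0\leq j\leq N/2$, and let $k_j$ be the kernel of the operator $\Sigma\mapsto(\nabla\mathcal M\Delta_j\Sigma)_{12}$. It obeys Proposition \ref{lp}(1) with $\mu=0$. By the mean value theorem and the second bound in \eqref{frozen},
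$$\int\big|k_j(\Phi_t(0)-\Phi_t(x))-k_j(-x)\big|\ud x\leq C\gamma.$$
The flow preserves volume, and $\|\Sigma_0\|_{L^\infty}\leq C\ep^2$. So \eqref{force} and \eqref{frozen} give
$$(\nabla\mathcal M\Delta_j\Sigma)_{12}(t,\Phi_t(0))=\int k_j(\Phi_t(0)-\Phi_t(x))\,\Sigma(t,\Phi_t(x))\ud x\geq(c_0-CR\gamma)\ep^2.$$
For these $j$, the error in \eqref{b2} is at most
$$CK\omega_j\leq CK(\ep2^{-N/4}+\tau\ep^2)\leq C\gamma\ep^2.$$
Moreover $\Delta_jA$ vanishes at $t=0$. If $R\gamma$ is small enough, integration along the trajectory gives
$$\Delta_jA_{12}(\tau,\Phi_\tau(0))\geq\tfrac12c_0\tau\ep^2.$$

Sum this inequality over $j_0\leq j\leq N/2$. For large $N$ there are at least $N/3$ terms, so the sum is at least $c_0RK/6$ by \eqref{param}. But the sum is a value of $(S_{\lfloor N/2\rfloor+1}-S_{j_0})A_{12}(\tau)$, which is bounded by $C_*K$ with $C_*=C_*(d)$. Fix $R>6C_*/c_0$, and then fix $\gamma$ so small that all the requirements above hold. This is a contradiction.
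\end{proof}

\subsection{Norm inflation in the other borderline spaces}

Let $U\in C^1([0,T];H^\infty)$ be divergence free. We call $f=\partial_tU+U\cdot\nabla U-F(U)$ the \emph{error} of $U$.

\begin{lemm}\label{pert}
Let $T\leq1$ and $\|U\|_{L^\infty_T\BB}\leq L$. Put $\mathcal E=\|f\|_{L^1_TH^{1/2}}\|U\|_{L^\infty_TH^{d+3/2}}$. If $\mathcal E\leq c_L$, then the smooth solution $u$ with datum $U(0)$ exists on $[0,T]$. On this interval, for every $m\geq1$,
$$\|u-U\|_{H^{1/2}}\leq C_L\|f\|_{L^1_TH^{1/2}},\qquad\|u-U\|_{H^m}\leq C_{L,m}\|U\|_{L^\infty_TH^m},\qquad\|u-U\|_\BB\leq C_L\mathcal E^{\frac12}.$$
The positive constants $c_L$, $C_L$ and $C_{L,m}$ do not depend on $\nu$.
\end{lemm}

\begin{proof}
Let $w=u-U$, and consider a time interval starting at $0$ on which $\|w\|_\BB\leq1$. There the second bound follows from \eqref{tame}. The difference solves
$$\partial_tw+\PP(u\cdot\nabla w+w\cdot\nabla U)+\PP\Lambda^{-2}\dv\big(Q(\nabla u)-Q(\nabla U)\big)=\nu\Delta\Lambda^{-2}w-f.$$
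Use the equivalent norm on $H^{1/2}$ whose square is $\|w\|_{L^2}^2+\iint|w(x)-w(y)|^2|x-y|^{-d-1}\ud x\ud y$. For this norm $\PP$ is an orthogonal projection and the viscous term is dissipative. An integration by parts gives
$$|\langle u\cdot\nabla w,w\rangle_{H^{1/2}}|\leq C\|\nabla u\|_{L^\infty}\|w\|^2_{H^{1/2}}.$$
By Proposition \ref{lp}(2) with $s=\pm\frac12$, the other two nonlinear terms are bounded in $H^{1/2}$ by $C(L+1)\|w\|_{H^{1/2}}$. Gronwall's lemma gives the first bound.

The third bound follows from the first two by Proposition \ref{lp}(3), since $1+\frac d2$ is the midpoint of $\frac12$ and $d+\frac32$. If $c_L$ is small, it shows that $\|w\|_\BB\leq\frac12$. The interval therefore extends to $[0,T]$.
\end{proof}

Write $x=(x_1,x')$ and $J={\rm diag}(1-d,1,\dots,1)$. We call a field \emph{symmetric} if it is equivariant under the reflection $x_1\mapsto-x_1$ and under all orthogonal maps of $x'$. By uniqueness, smooth solutions preserve this property. A symmetric divergence-free field vanishes at the origin, and its gradient there is a multiple of $J$. For a symmetric smooth solution $u$ we define $s_u$ by
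$$\nabla u(t,0)=s_u'(t)J,\qquad s_u(0)=0.$$

Let $\mathcal Z$ be the space of real vector fields $z$ with $\hat z\in C_c^\infty(\R^d\setminus\{0\})$. For $z\in\mathcal Z$ and $s\in\R$ put
$$w[z,s]=(-\Delta)^{-1}\PP\big(e^{-sJ}z(e^{-sJ}\,\cdot)\big).$$
When $z=\zeta e_1$ for a scalar function $\zeta$, the first component of this field has Fourier transform
\begin{equation}\label{what}
\hat w_1[z,s](\xi)=e^{(d-1)s}\,\frac{|\xi'|^2}{|\xi|^4}\,\hat\zeta(e^{sJ}\xi).
\end{equation}
These profiles describe short waves placed at the stagnation point.

\begin{lemm}\label{wave}
Let $u$ be a symmetric smooth solution on $[0,T]$, $T\leq1$. Let $z\in\mathcal Z$ and $s_0\in\R$, and assume that $|s_0+s_u(t)|\leq\ell+1$ on $[0,T]$. For $\ep>0$ and $\lambda\geq1$ set
$$W(t,x)=\ep\lambda^{-1}e^{-\nu t}\,w[z,s_0+s_u(t)](\lambda x),$$
and let $f$ be the error of $u+W$. Then on $[0,T]$, for $m\geq0$,
\begin{equation}\label{west}
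\|W\|_\BB\leq C_0\ep,\qquad\|W\|_{H^m}\leq C_{0,m}\,\ep\lambda^{m-1-\frac d2},\qquad\|f\|_{H^{1/2}}\leq(C_0\ep^2+C_u\ep\lambda^{-1})\lambda^{-\frac{d+1}2}.
\end{equation}
Here $C_0$ depends only on $d,z,\ell$, and $C_{0,m}$ also on $m$. The constant $C_u$ is independent of $\ep$ and $\lambda$.

Assume in addition that $\|u\|_{L^\infty_T\BB}\leq L$ and $\ep\leq\ep_0(z,\ell,L)$. Then for all sufficiently large $\lambda$, the smooth solution $\tilde u$ with datum $u(0)+W(0)$ exists on $[0,T]$, and
\begin{equation}\label{three}
\|\tilde u-u-W\|_{L^\infty_T\BB}\leq C(z,\ell,L)\,\ep^{\frac32}.
\end{equation}
\end{lemm}

\begin{proof}
The profiles $w[z,s]$ with $|s|\leq\ell+1$ are bounded in the Schwartz class, and their spectra lie in a fixed annulus. This gives the first two bounds in \eqref{west}.

The part of $f$ quadratic in $W$ is $\PP(W\cdot\nabla W)+\PP\Lambda^{-2}\dv Q(\nabla W)$. By Proposition \ref{lp}(2), its $H^{1/2}$ norm is at most $C\|W\|_\BB\|W\|_{H^{1/2}}\leq C_0\ep^2\lambda^{-(d+1)/2}$.

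For the linear part $f_1$ we use the form \eqref{ea} of the equation. Put $V=-\Delta W$ and $S=s_u'J$. With $s=s_0+s_u(t)$, the operator $\partial_t+Sx\cdot\nabla+S$ annihilates $e^{-sJ}z(e^{-sJ}\lambda x)$. It also maps gradients to gradients. Hence
$$\PP(\partial_tV+Sx\cdot\nabla V+SV+\nu V)=0.$$
It follows that $f_1=\PP\Lambda^{-2}G$, where
\begin{align*}
G={}&(u-Sx)\cdot\nabla V+(\nabla u-S)^TV\\
&+\partial_tW+u\cdot\nabla W+(\nabla u)^TW+W\cdot\nabla\Lambda^2u+(\nabla W)^T\Lambda^2u.
\end{align*}
Since $|u-Sx|\leq C_u|x|^2$ and $|\nabla u-S|\leq C_u|x|$, we have $\|G\|_{L^2}\leq C_u\ep\lambda^{-d/2}$.

The spectrum of $W$ lies in $\{|\xi|\geq c\lambda\}$. So only the frequencies of $u$ above $c\lambda/2$ contribute to the frequencies of $G$ below $c\lambda/2$. As $u$ is smooth, this part of $G$ is $O(\ep\lambda^{-n})$ in $L^2$ for every $n$. Therefore
$$\|f_1\|_{H^{1/2}}\leq C\|G\|_{H^{-3/2}}\leq C_u\ep\lambda^{-\frac{d+3}2},$$
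which completes \eqref{west}.

For $U=u+W$, \eqref{west} gives $\limsup_{\lambda\to\infty}\mathcal E\leq C(z,\ell)\ep^3$. Now \eqref{three} follows from Lemma \ref{pert}.
\end{proof}

The constant in \eqref{three} involves no high norm of $u$. This allows us to add a very large number of weak waves, one after another.

\begin{lemm}\label{stack}
For every $\ell\geq1$ there is $L=L(\ell,d)$ with the following property. Let $\nu\in[0,1]$, $1<p,r\leq\infty$ and $\delta'>0$. Then there is a symmetric smooth solution $u$ on $[0,1]$, with a Schwartz datum, such that
$$\|u(0)\|_{H^1}+\|u(0)\|_{B^{1+\frac dp}_{p,r}}\leq\delta',\qquad\|u\|_{L^\infty(0,1;\BB)}\leq L,\qquad s_u'\geq0,\qquad\ell\leq s_u(1)\leq\ell+1.$$
\end{lemm}

\begin{proof}
Take $z=\zeta e_1$ with $\hat\zeta(\xi)=i\xi_1\varphi(\xi)$. The fields $w[z,s]$ are symmetric, so $\nabla w[z,s](0)=\rho(s)J$ for some $\rho(s)$. By \eqref{what},
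$$\rho(s)=\frac{(2\pi)^{-d}}{d-1}\int\frac{\xi_1^2|\xi'|^2}{|\xi|^4}\,\varphi(e^{sJ}\xi)\ud\xi>0.$$
With $C_0$ from Lemma \ref{wave}, put
$$c_\ell=\frac1{2e}\min_{[0,\ell]}\rho,\qquad L=(C_0+1)\Big(\frac\ell{c_\ell}+1\Big).$$

Fix a small $\ep\in(0,1)$. Starting from $u^0=0$, we construct symmetric smooth solutions $u^k$ on $[0,1]$ with
\begin{equation}\label{step}
\|u^{k+1}-u^k\|_{L^\infty(0,1;\BB)}\leq(C_0+1)\ep,\qquad s'_{u^{k+1}}\geq s'_{u^k}+c_\ell\ep.
\end{equation}
We stop as soon as $s_{u^k}(1)\geq\ell$.

Suppose that $u^k$ has been constructed and that $s_{u^k}(1)<\ell$. By the previous steps, $0\leq s_{u^k}\leq\ell$ on $[0,1]$, $k\ep\leq\ell/c_\ell$ and $\|u^k\|_{L^\infty(0,1;\BB)}\leq L$. Apply Lemma \ref{wave} to $u^k$ with $s_0=0$ and a sufficiently large $\lambda_k\geq100\lambda_{k-1}$, where $\lambda_{-1}=1$. Call the resulting solution $u^{k+1}$. The added wave satisfies
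$$\nabla W(t,0)=\ep e^{-\nu t}\rho(s_{u^k}(t))J,\qquad e^{-\nu t}\rho(s_{u^k}(t))\geq2c_\ell.$$
So \eqref{three} implies \eqref{step}, provided that $\ep$ is small in terms of $\ell$ and $d$ alone.

By \eqref{step}, the process stops at some $k$ with $k\ep\leq\ell/c_\ell+1$. The solution $u=u^k$ obeys $\|u\|_{L^\infty(0,1;\BB)}\leq L$. Also $\ell\leq s_u(1)\leq\ell+C(C_0+1)\ep\leq\ell+1$ for small $\ep$. Its datum is
$$u(0,x)=\ep\sum_{i<k}\lambda_i^{-1}w[z,0](\lambda_ix),$$
and each dyadic block meets at most one of these terms. Hence
$$\|u(0)\|_{H^1}+\|u(0)\|_{B^{1+\frac dp}_{p,r}}\leq C\ep k^{\frac1r}\leq C(\ell)\,\ep^{1-\frac1r}.$$
Since $r>1$, this is at most $\delta'$ for small $\ep$.
\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{ill}(b)}]
Since $B^s_{p,\min(p,2)}\hookrightarrow H^{s,p}$ for $1<p<\infty$, it is enough to treat $Y=B^{1+\frac dp}_{p,r}$. We first work with a viscosity $\nu'\in[0,1]$, and rescale time at the end.

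Let $u$ be given by Lemma \ref{stack}, and put $s_*=s_u(1)$. Fix a nonzero $z=\zeta e_1\in\mathcal Z$ with spectrum in $\{|\xi_1|\leq1,\ 1\leq|\xi'|\leq2\}$. Apply Lemma \ref{wave} with this $z$, with $s_0=-s_*$, with an amplitude $\eta$ in place of $\ep$, and with $\lambda$ a large power of $2$.

At the final time, $W(1,x)=\eta\lambda^{-1}e^{-\nu'}w[z,0](\lambda x)$, and $w[z,0]\neq0$ by \eqref{what}. So there is $j$, with $2^j$ comparable to $\lambda$, such that
\begin{equation}\label{final}
2^j\|\Delta_jW(1)\|_{L^\infty}\geq2c_1\eta.
\end{equation}
At the initial time, the profile is
$$w[z,-s_*]=e^{(1-d)s_*}(-\Delta)^{-1}\PP\big(\zeta(e^{s_*J}\cdot)\,e_1\big).$$
Its spectrum lies in $\{e^{s_*}\leq|\xi|\leq3e^{s_*}\}$. Since $\det e^{s_*J}=1$, its $L^p$ norm is at most $Ce^{-(d+1)s_*}$. Therefore
\begin{equation}\label{initial}
\|W(0)\|_Y\leq C_3\,\eta\,e^{(1+\frac dp)s_*}e^{-(d+1)s_*}\leq C_3\,\eta\,e^{-d(1-\frac1p)\ell}.
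\end{equation}
The constants $c_1$ and $C_3$ depend only on $d$, $p$ and $z$.

We now choose the parameters, in the following order.
\begin{itemize}
\item Take $\ell$ so large that $C_3e^{-d(1-1/p)\ell}\leq c_1\delta^2/2$. This is possible because $p>1$, and it determines $L$.
\item Take $\eta\leq\ep_0(z,\ell,L)$ so small that the remainder in \eqref{three} has norm at most $c_1\eta/2$ in $B^1_{\infty,\infty}$, and that $\mu:=(c_1\eta\delta)^{-1}\geq\max(\nu,1/\delta)$.
\item Take $\nu'=\nu/\mu$ and $\delta'=\delta/(4\mu)$. Lemma \ref{stack} then provides $u$.
\item Take $\lambda$ so large that \eqref{three} holds, that $\|W(0)\|_{H^1}\leq\delta'$, and that $2^j\|\Delta_ju(1)\|_{L^\infty}\leq c_1\eta/2$ for the index $j$ in \eqref{final}.
\end{itemize}
By \eqref{final} and \eqref{initial},
$$\|\tilde u(0)\|_{H^1}+\|\tilde u(0)\|_Y\leq2\delta'+\tfrac12c_1\eta\delta^2=\frac\delta\mu,\qquad\|\tilde u(1)\|_{B^1_{\infty,\infty}}\geq c_1\eta=\frac1{\mu\delta}.$$
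The field $\mu\tilde u(\mu t,x)$ solves \eqref{E} with viscosity $\mu\nu'=\nu$. It has all the required properties, with $t_0=1/\mu$.
\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{ill}(c)}]
The case $k=1$ follows from (a), so let $k\geq2$. Let $u$ be a symmetric smooth solution with a Schwartz datum, such that $s_u'(0)>0$ and $\|u(0)\|_{H^1}+\|u(0)\|_{W^{k,\infty}}\leq\delta/2$. A small positive multiple of the profile used in Lemma \ref{stack} is a suitable datum. Fix $t_0\leq\delta$ within the lifespan such that $s:=s_u(t_0)>0$.

We claim that some $z=\zeta e_1\in\mathcal Z$ satisfies
\begin{equation}\label{jet}
\nabla^kw[z,0](0)=0,\qquad\partial_2^kw_1[z,s](0)\neq0.
\end{equation}
The entries of the first expression are finitely many linear functionals of $\zeta$. Each is the integral of $\hat\zeta$ against a polynomial divided by $|\xi|^4$. By \eqref{what} and a change of variables, the second expression is a nonzero multiple of the integral of $\hat\zeta$ against $\xi_2^k|\xi'|^2/|e^{-sJ}\xi|^4$.

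If the claim failed, the second functional would be a linear combination of the first ones. There would then be a polynomial $P$ with
$$\xi_2^k|\xi'|^2|\xi|^4=P(\xi)\,|e^{-sJ}\xi|^4.$$
Both sides are polynomials, so the identity extends to $\mathbb C^d$. At $\xi=(ie^{-ds},1,0,\dots,0)$ the right side vanishes, while the left side equals $(1-e^{-2ds})^2\neq0$. This proves \eqref{jet}.

Put $z^n=\sum_{i=1}^n2^{i(2-k)}z(2^i\cdot)$. For every $s'\in\R$ we then have $w[z^n,s']=\sum_{i=1}^n2^{-ik}w[z,s'](2^i\cdot)$. By \eqref{jet}, $\|\nabla^kw[z^n,0]\|_{L^\infty}$ is bounded uniformly in $n$. After multiplying $z$ by a constant, we may assume that the bound is $\delta/4$. On the other hand, $|\partial_2^kw_1[z^n,s](0)|=cn$ with $c>0$.

Define $W$ on $[0,t_0]$ as in Lemma \ref{wave}, with profile $z^n$, $s_0=0$ and $\ep=\lambda^{1-k}$. For fixed $n$ and large $\lambda$,
$$\|W(0)\|_{H^1}+\|W(0)\|_{W^{k,\infty}}\leq\frac\delta2,\qquad|\partial_2^kW_1(t_0,0)|=cne^{-\nu t_0}.$$
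Since $\ep\leq\lambda^{-1}$, \eqref{west} shows that $\mathcal E\to0$ as $\lambda\to\infty$. By Lemma \ref{pert}, the solution $\tilde u$ with datum $u(0)+W(0)$ exists on $[0,t_0]$, and
$$\|\tilde u-u-W\|_{H^{1/2}}\leq C\lambda^{-k-\frac{d+1}2},\qquad\|\tilde u-u-W\|_{H^{2k+d-1/2}}\leq C\lambda^{k+\frac{d-1}2},$$
with $C$ independent of $\lambda$. By Proposition \ref{lp}(3), the remainder is $O(\lambda^{-1/2})$ in $B^{k+d/2}_{2,1}\hookrightarrow W^{k,\infty}$. Taking first $n$ and then $\lambda$ large, we get $\|\tilde u(t_0)\|_{W^{k,\infty}}\geq1/\delta$.
\end{proof}

\subsection{A residual set of data without solutions}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{non}}]
For $n\geq1$, let $E_n$ be the set of $u_0\in Y^\circ$ that have a solution on $[0,1/n]$ with norm at most $n$ in $L^\infty(0,1/n;H^1\cap\widetilde Z)$. By Baire's theorem, it suffices to prove that each $E_n$ is closed and has empty interior.

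\emph{$E_n$ is closed.} Let $u_0^i\in E_n$ converge to $u_0$ in $Y^\circ$, and let $u^i$ be corresponding solutions. In cases (a) and (c), Lemma \ref{lip} shows that $u^i$ converges to a solution with datum $u_0$.

In case (b), the $u^i$ are uniformly Lipschitz in time with values in $L^2$. The space $\widetilde Z$ embeds in $B^{1+d/\bar q}_{\bar q,\infty}$ with $\bar q=\max(q,4)$. Hence $H^1\cap\widetilde Z$ embeds in $W^{1,4}$, and the embedding is compact on bounded sets of $\R^d$. A subsequence therefore converges in $C([0,1/n];W^{1,4}_{\rm loc})$. The terms $u^i\cdot\nabla u^i$ and $Q(\nabla u^i)$ are bounded in $L^2$ and converge locally, so they converge weakly in $L^2$. The limit is again a solution with datum $u_0$.

In all cases the limit inherits the bound $n$, by lower semicontinuity of the norms. Thus $u_0\in E_n$.

\emph{$E_n$ has empty interior.} Otherwise $E_n$ contains a ball centred at some $v_0\in H^\infty\cap Y_{\rm div}$. Let $v$ be the smooth solution with datum $v_0$, on an interval $[0,T_0]$. Take $\delta$ smaller than $T_0$, $1/n$ and the radius of the ball. Let $u$ and $t_0\leq\delta$ be given by Theorem \ref{ill}, and set
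$$U^y(t,x)=v(t,x)+u(t,x-y),\qquad y\in\R^d,\quad0\leq t\leq t_0.$$

These fields are bounded in every $H^m$, uniformly in $y$. The error of $U^y$ arises only from products of derivatives of $v$ with derivatives of $u(\cdot-y)$. It therefore tends to zero in $L^1(0,t_0;H^{1/2})$ as $|y|\to\infty$.

By Lemma \ref{pert}, the smooth solution $u^y$ with datum $U^y(0)$ exists on $[0,t_0]$ for large $|y|$. By interpolation, $u^y-U^y\to0$ in every $H^m$. Hence, for large $|y|$,
$$\|u^y(t_0)\|_Z\geq\frac1\delta-\sup_{[0,T_0]}\|v\|_Z-1.$$
But $U^y(0)\in E_n$. By Lemma \ref{ws}, the solution in the definition of $E_n$ coincides with $u^y$ on $[0,t_0]$. Since $\widetilde Z\hookrightarrow Z$, this gives $\|u^y(t_0)\|_Z\leq Cn$. For small $\delta$ the two bounds contradict each other.
\end{proof}

\end{document}
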